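# A short proof of Kato's Levi embedding theorem for the K-theory of affine Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato proved that the convolution algebra $K_{G\times\mathbb G_m}(\mathrm{Gr}_G)$ embeds into the corresponding algebra of any Levi subgroup, as conjectured by Finkelberg and Tsymbaliuk. We give an elementary proof in which the embedding comes from conjugation by one recursively defined series of difference operators. The proof works over $\mathbb Z[q^{\pm1}]$ for every connected reductive group and recovers Kato's map. We also show that the Levi hypothesis cannot be dropped.

## 1. Introduction

Let $G$ be a connected complex reductive group with maximal torus $H$ and Borel subgroup $B\supset H$. Let $Z\subset G$ be a finite central subgroup. Put $X=X^*(H)$ and $Y=X_*(H/Z)$. Choose $m$ with $\langle Y,X\rangle\subset\frac1m\mathbb Z$, and put $k=\mathbb Z[q^{\pm1/m}]$. The main case is $Z=1$, $m=1$.

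For a connected reductive group $L$ with $H\subset L\subset G$, consider the convolution $k$-algebra
$$\mathcal A_L=K_{L\times\mathbb G_m}(\mathrm{Gr}_{L/Z}),$$
where $\mathbb G_m$ is the $m$-fold cover of the loop rotation group (see [BFM]). The algebra $\mathcal A_H$ is the quantum torus with basis $e^\mu\tau_\lambda$ ($\mu\in X$, $\lambda\in Y$) and relations $\tau_\lambda e^\mu=q^{\langle\lambda,\mu\rangle}e^\mu\tau_\lambda$. For dominant $\lambda\in Y$, let $T^L_\lambda\in\mathcal A_L$ be the class of the structure sheaf of the corresponding spherical Schubert variety.

### Known results

Finkelberg and Tsymbaliuk [FT] obtained a homomorphism $\mathcal A_G\to\mathcal A_L$ for Levi subgroups of $GL_n$ and conjectured that one exists in general. The analogue in homology is in [FKPRW].

Kato proved the conjecture [Ka, Theorem 5.1 and Corollary 5.2]. To my knowledge, his is the only previous proof for general $G$ and $L$. It uses the K-theory of semi-infinite flag manifolds and its Pieri–Chevalley formulas, the K-theoretic Peterson isomorphism, quantum K-theory, and the rationality of the singularities of quasi-map spaces.

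For $L=H$ there are related constructions through $q$-Whittaker functions [Ch, CO]. See [O] for simply-laced types, [DK] for classical types, and [SS, §6] for $GL_n$.

### The theorem

**Theorem.** *For every standard Levi subgroup $L\subset G$ there is an injective $k$-algebra homomorphism $\kappa^G_L:\mathcal A_G\to\mathcal A_L$. These maps have the following properties.*

1. *For standard Levi subgroups $M\subset L$ we have $\kappa^L_M\kappa^G_L=\kappa^G_M$. In particular, $\kappa^G_H$ factors as*
$$\mathcal A_G\hookrightarrow\mathcal A_L\hookrightarrow\mathcal A_H .$$
2. *For $G$-dominant $\lambda$ we have $\kappa^G_L(T^G_\lambda)=T^L_\lambda$.*
3. *If $[G,G]$ is simply connected and $Z=1$, then the complexification of $\kappa^G_H$ is Kato's Darboux embedding, given by the formulas of [Ka, Proposition 3.8].*

Every Levi subgroup containing $H$ is standard for some $B$, so all of them are covered.

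The statements in [Ka] are worded for arbitrary connected reductive $L\supset H$. However, the conjecture, the abstract of [Ka] and the proof in [Ka, §5.1] concern Levi subgroups. In §6 we show that the wider wording is false.

### What is new

The main contribution is the proof, which uses only the standard description of $\mathcal A_G$ by Demazure operators. We construct a series $\Psi_G$ that conjugates each $T^G_\lambda$ to $\tau_\lambda$, and prove that
$$\Psi_G^{-1}\mathcal A_G\Psi_G\subset\Psi_L^{-1}\mathcal A_L\Psi_L .$$
The key step is a degree inequality for an anti-involution (Lemma 2). It forces the conjugated series to terminate, and it also yields their integrality.

The idea of diagonalising the classes $T_\lambda$, and the elements $x_\varpi$ of Lemma 3, come from [Ka]. The series $\Psi_G$ is an operator version of the Harish-Chandra series. Proving integrality by raising operators is a method used in [KN]. Lemma 1(a) is an algebraic form of fixed-point localisation, as in [BFN, §5]. No result of these papers is assumed.

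## 2. Standard facts

Objects without a label refer to $G$. Let $W$ be the Weyl group and $w_0$ its longest element. The group $\widetilde W=Y\rtimes W$ acts on $S=k[X]$, with $\tau_\lambda(e^\mu)=q^{\langle\lambda,\mu\rangle}e^\mu$.

An affine root $a=\alpha+n\delta$ is positive if $n>0$, or if $n=0$ and $\alpha>0$. Put $e^a=q^ne^\alpha$, and let $S_{\rm loc}$ be obtained from $S$ by inverting all $1-e^a$. In $S_{\rm loc}\rtimes\widetilde W$ we write coefficients on the left. The Demazure operators
$$D_a=1+\frac{1}{1-e^{-a}}(s_a-1)$$
satisfy $wD_aw^{-1}=D_{wa}$, $\;s_aD_a=D_a=D_{-a}s_a$, and
$$D_af=s_a(f)D_a+\frac{f-s_a(f)}{1-e^a}\qquad(f\in S_{\rm loc}).\tag{1}$$

Let $\mathcal H$ be the subring generated by $S$, $\widetilde W$ and the $D_a$. We use two standard facts [KK, LSS].

* The operators $D_i$ of the simple affine roots are idempotent and satisfy the braid relations. A reduced expression $w=s_{i_1}\cdots s_{i_l}\pi$, with $\pi$ of length zero, therefore defines $D_w=D_{i_1}\cdots D_{i_l}\pi$. The $D_w$ form a left $S$-basis of $\mathcal H$. Consequently these relations, (1), and the action of the length-zero elements present $\mathcal H$.
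* Put $\varepsilon=D_{w_0}$. Then $K_{H\times\mathbb G_m}(\mathrm{Gr}_{G/Z})=\mathcal H\varepsilon$, the Schubert classes are the $D_w\varepsilon$, and $\mathcal A_G=\varepsilon\mathcal H\varepsilon$ as an algebra. This is also how the product is defined in [Ka, §2.1].

Put $a_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. These are the *inversions* of $w$, that is, the positive affine roots made negative by $w^{-1}$. The definitions give
$$D_w=D_{-a_1}\cdots D_{-a_l}\,w\ \in\ c_w\,w+\sum_{v<w}S_{\rm loc}\,v,\qquad c_w=\prod_j(1-e^{-a_j})^{-1}.\tag{2}$$
For dominant $\lambda$, the inversions of $\tau_\lambda$ are the $\alpha+n\delta$ with $\alpha>0$ and $0\le n<\langle\lambda,\alpha\rangle$. The element $\tau_\lambda$ is shortest in $\tau_\lambda W$, and $\tau_\lambda w_0$ is longest in $W\tau_\lambda W$.

### Difference operators

Let $\mathcal D=S_{\rm loc}\rtimes Y$. Define $p:S_{\rm loc}\rtimes\widetilde W\to\mathcal D$ by $p(f\tau_\lambda u)=f\tau_\lambda$ for $u\in W$, and put $\mathcal M=p(\mathcal H)$.

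The ideal $\varepsilon\mathcal H$ consists of the left $W$-invariant elements of $\mathcal H$. Hence $h\varepsilon=p(h)\varepsilon$, and $x\mapsto x\varepsilon$ is a bijection $\mathcal M\to\mathcal H\varepsilon$. It restricts to a ring isomorphism $\mathcal M^W\to\varepsilon\mathcal H\varepsilon$, where $W$ acts on $\mathcal D$ by conjugation. From now on we identify
$$\mathcal A_G=\mathcal M^W\subset\mathcal D,\qquad\text{and likewise}\qquad\mathcal A_L=\mathcal M_L^{W_L}\subset\mathcal D .$$
Then $T_\lambda=p(D_{\tau_\lambda})$ and $T_\lambda\varepsilon=D_{\tau_\lambda w_0}$. Lengths of dominant translations add, so $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$.

### An anti-involution

The presentation of $\mathcal H$ gives an anti-involution that fixes $S$ and sends $D_w$ to $D_{w^{-1}}$. Indeed, reversing the products in (1) gives the same relation for $s_a(f)$. Compose it with the automorphism $\sigma=-w_0$ of the based root data. The result is a $k$-linear anti-involution
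$$f^\dagger=\sigma(f),\qquad (D_w)^\dagger=D_{w^\dagger},\qquad\text{where } w^\dagger=\sigma(w)^{-1}.$$
The map $w\mapsto w^\dagger$ preserves length, and it fixes $\tau_\lambda w_0$ and $w_0\tau_\lambda$ for all $\lambda$. In particular $\varepsilon^\dagger=\varepsilon$. So $\iota(x)\varepsilon=(x\varepsilon)^\dagger$ defines an anti-involution $\iota=\iota_G$ of $\mathcal A_G$, and
$$\iota(T_\lambda)=T_\lambda,\qquad\iota(e^\chi)=e^{-\chi}\quad(\chi\in X^W).$$

## 3. Expansion at infinity

Write $\nu\le\mu$ if $\mu-\nu$ is a sum of positive roots. Let $F$ be the fraction field of $k$. For $R=k$ or $F$, let $\widehat{\mathcal D}_R$ be the ring of formal sums $\sum_\mu e^\mu f_\mu$ such that

* each $f_\mu$ is a finite $R$-linear combination of the $\tau_\lambda$;
* every $\mu$ that occurs lies below one of finitely many elements of $X$.

We call $\mu$ the *weight* of the term $e^\mu f_\mu$. The series of the form $1+(\text{terms of weight}<0)$ form a group $\mathcal U_R$. Expanding all denominators in powers of $e^{-\alpha}$, $\alpha>0$, embeds $\mathcal D$ into $\widehat{\mathcal D}_k$.

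Fix a standard Levi subgroup $L$, and let $\beta$ be the sum of the positive coroots that do not belong to $L$. It is dominant, and the roots orthogonal to it are exactly those of $L$. When $L=H$ we write $\gamma$ for $\beta$.

Give a term of weight $\mu$ the *degree* $\langle\beta,\mu\rangle\in\mathbb Z$. Write $x_n$ for the degree $n$ component of a series $x$, and $\deg x$ for its top degree. Then
$$\tau_\beta\,x_n=q^nx_n\,\tau_\beta .\tag{3}$$

**Lemma 1.**

(a) *If $x\in\mathcal A_G$, then $x_n\in\mathcal A_L$ for all $n$.*

(b) *Every $p(D_w)$ has only weights $\le0$. For dominant $\lambda$ we have $(T^G_\lambda)_0=T^L_\lambda$.*

(c) *$F\mathcal A_G\cap\widehat{\mathcal D}_k=\mathcal A_G$.*

*Proof.* (a) Let $S'$ be obtained from $S$ by inverting $1-e^a$ for the affine roots $a$ not belonging to $L$. If $a$ belongs to $L$, every element of $S'$ can be written with an $s_a$-invariant denominator. So (1) shows that $\mathcal H'=S'\mathcal H_L$ is a ring.

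The sum $\sum_{u\in W}\mathcal H'u$ is stable under right multiplication by $S$ and $\widetilde W$. It is also stable under right multiplication by every $D_a$, because $uD_a=D_{ua}u$ and $D_{ua}$ lies in $\mathcal H_L$ or in $S'\widetilde W$. So it contains $\mathcal H$.

Applying $p$, we can write $x=\sum_w f_w\,p(D^L_w)$ with $f_w\in S'$. Each $p(D_w^L)$ is homogeneous of degree $0$, and the components of $f_w$ lie in $S$. Hence $x_n\in\mathcal M_L$.

The components of $x$ are its Laurent coefficients at $z=\infty$ after the substitution $e^\mu\mapsto z^{\langle\beta,\mu\rangle}e^\mu$. This substitution commutes with $W_L$, so $x_n$ is $W_L$-invariant.

(b) Let $C\subset S_{\rm loc}$ be the subring generated by all $(1-e^a)^{-1}$. Its elements have weights $\le0$, and every $D_w$ lies in $C\rtimes\widetilde W$. This proves the first claim.

Let $I\subset C$ be the ideal generated by the $(1-e^{\alpha+n\delta})^{-1}$ with $\langle\beta,\alpha\rangle>0$. It is $\widetilde W_L$-stable, and its elements have negative degree. Thus $I\widetilde W$ is a right ideal of $C\rtimes\widetilde W$ that is stable under left multiplication by $C\rtimes\widetilde W_L$.

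In the product (2) for $w=\tau_\lambda$, each factor $D_{-a_j}$ with $a_j$ not in $L$ lies in $1+I\widetilde W$. Modulo $I\widetilde W$ we may delete these factors one by one, starting from the left.

The remaining $a_j$, in order, are the inversions attached to a reduced expression of $\tau_\lambda$ in $\widetilde W_L$. Indeed, a minimal gallery of alcoves for $G$ crosses no wall twice, so it induces a minimal gallery for $L$. Therefore
$$D_{\tau_\lambda}\in D^L_{\tau_\lambda}+I\widetilde W.\tag{4}$$
Now apply $p$.

(c) Write an element $x$ of the intersection as $\sum g_w\,p(D_w)$, with $g_w\in F[X]$ and each $w$ shortest in $wW$. Subtract the terms with $g_w\in S$. If any terms remain, take one with $w$ longest. By (2), the coefficient of $p(w)$ in the remainder is $g_wc_w$, so its expansion has coefficients in $k$. Since $c_w^{-1}\in S$, we get $g_w\in S$, a contradiction. Thus $x\in\mathcal M$, and $x$ is $W$-invariant. ∎

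## 4. The conjugating series

Lemma 1(b) for $L=H$ gives $T_\lambda\in\tau_\lambda\mathcal U_k$.

For any $T\in\tau_\gamma\mathcal U_k$, the equation $T\Psi=\Psi\tau_\gamma$ has a unique solution $\Psi\in\mathcal U_F$. Indeed, in weight $\mu<0$ it is the recursion
$$(1-q^{\langle\gamma,\mu\rangle})\,\Psi_{[\mu]}\tau_\gamma=\sum_{\nu<0}T_{[\nu]}\Psi_{[\mu-\nu]},$$
where $[\mu]$ denotes the term of weight $\mu$.

Let $\Psi=\Psi_G$ be the solution for $T=T_\gamma$. The $T_\lambda$ commute, so $T_\lambda\Psi\tau_\lambda^{-1}$ is also a solution. Hence
$$T_\lambda\Psi=\Psi\tau_\lambda\qquad\text{for all dominant }\lambda.\tag{5}$$

### Finiteness

**Lemma 2.** *Let $0\ne x\in\mathcal A_G$, $d=\deg x$ and $d'=\deg\iota(x)$. Then $d+d'\ge0$, and all degrees occurring in $\Psi^{-1}x\Psi$ lie in $[-d',d]$.*

*Proof.* Write $x\varepsilon=\sum g_vD_v$ with $g_v\in S$, and choose $w$ of maximal length with $g_w\neq0$. By (2), the group element $w$ occurs in $x\varepsilon$ with coefficient $g_wc_w$, and no longer element occurs.

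The set of group elements occurring in $x\varepsilon$ is stable under $W$ on the left, by invariance. It is stable on the right because $x\in\mathcal D$ and every element of $W$ occurs in $\varepsilon$. So $w=\tau_\lambda w_0$ with $\lambda$ dominant.

Since $c_w=c_{\tau_\lambda}\,\tau_\lambda(c_{w_0})$, the coefficient of $\tau_\lambda$ in $x$ is $g_wc_{\tau_\lambda}$. All weights of $c_{\tau_\lambda}^{-1}$ are $\le0$, so
$$\deg g_w\le d .$$

Now expand $\iota(x)\varepsilon=\sum D_{v^\dagger}\,\sigma(g_v)$ in the left $S$-basis. The element $w=w^\dagger$ again has maximal length, and the coefficient of $D_w$ is $w\sigma(g_w)$. So the same argument gives
$$\deg w\sigma(g_w)\le d'.$$
But $w\sigma(e^\mu)=q^{-\langle\lambda,\mu\rangle}e^{-\mu}$. Any weight $\mu$ of $g_w$ therefore satisfies $-d'\le\langle\beta,\mu\rangle\le d$. This proves $d+d'\ge0$.

For the second claim, let $\Sigma(x)$ be the set of degrees occurring in $\Psi^{-1}x\Psi$. Since $\deg\Psi^{\pm1}=0$, we have $\max\Sigma(x)=\deg x$. Define commuting operators on $\mathcal A_G$ by
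$$\partial_nx=T_\beta x-q^nxT_\beta .$$
By (3), (5) and $\iota(T_\beta)=T_\beta$,
$$\Sigma(\partial_nx)=\Sigma(x)\setminus\{n\},\qquad\iota(\partial_nx)=-q^n\,\partial_{-n}\,\iota(x).$$
Put $x'=\big(\prod_{n=-d'}^{d}\partial_n\big)x$. If $x'\ne0$, then $\deg x'<-d'$ and $\deg\iota(x')<-d$. The sum of these two degrees is negative, contradicting the first claim for $x'$. So $x'=0$, which means that $\Sigma(x)\subset[-d',d]$. ∎

### Integrality

The coefficients of $\Psi$ have poles at roots of unity. To see that they cancel under conjugation, we compute the conjugates of a set of generators.

**Lemma 3.** *Fix a simple root $\alpha_i$ of $G$. Let $\varpi\in X$ satisfy $\langle\alpha_j^\vee,\varpi\rangle=\delta_{ij}$ for all simple roots $\alpha_j$ of $G$, and put*
$$x_\varpi=e^{-\varpi}\,p(D_{\tau_\gamma}-D_{s_i\tau_\gamma}).$$
*Then $x_\varpi\in\mathcal A_G$ and $\iota(x_\varpi)\in\tau_\gamma e^\varpi\,\mathcal U_k$. Moreover,*
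$$\Psi^{-1}\iota(x_\varpi)\Psi=\tau_\gamma e^{\varpi},\qquad\Psi^{-1}e^\chi\Psi=e^\chi\quad(\chi\in X^W).$$

*Proof.* We first check the classical Chevalley identity
$$e^{-\varpi}(\varepsilon-D_{s_iw_0})=\varepsilon\,e^{-w_0\varpi}.\tag{6}$$
For $j\neq i$, the left side is left $s_j$-invariant because $s_js_iw_0<s_iw_0$. By (1), it equals
$$e^{-\varpi}(D_i-1)D_{s_iw_0}=D_i\,e^{\alpha_i-\varpi}D_{s_iw_0},$$
so it is left $s_i$-invariant too. Both sides of (6) are thus left $W$-invariant elements of $S_{\rm loc}\rtimes W$. They have the same coefficient $e^{-\varpi}c_{w_0}$ at $w_0$, so they are equal.

Since $\gamma$ is strictly dominant, $v=w_0\tau_\gamma$ is shortest in $Wv$. Hence $D_{\tau_\gamma}=\varepsilon D_v$ and $D_{s_i\tau_\gamma}=D_{s_iw_0}D_v$. By (6),
$$x_\varpi\varepsilon=\varepsilon\,e^{-w_0\varpi}D_v\,\varepsilon ,$$
so $x_\varpi\in\mathcal A_G$. Applying $\dagger$ and using $v^\dagger=v$ gives
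$$y:=\iota(x_\varpi)=p(D_{\tau_\gamma}e^\varpi).$$
We have $u\varpi\le\varpi$ for all $u\in W$. So (4) for $L=H$ shows that $y\in\tau_\gamma e^\varpi\,\mathcal U_k$.

On the other hand, all weights of $\iota(y)=x_\varpi$ are $\le-\varpi$, by Lemma 1(b). Lemma 2 for $L=H$ now says that $\Psi^{-1}y\Psi$ is homogeneous of degree $\langle\gamma,\varpi\rangle$. It also lies in $\tau_\gamma e^\varpi\,\mathcal U_F$, so it equals $\tau_\gamma e^\varpi$.

The same argument applies to $e^\chi$, since $\iota(e^\chi)=e^{-\chi}$. ∎

**Corollary 4.** *Conjugation by $\Psi$ is an automorphism of $\widehat{\mathcal D}_k$. So is conjugation by $\Psi_L$.*

*Proof.* Adjoining the fundamental weights $\varpi_i$ to $X$ and replacing $m$ by a multiple does not change $\Psi$. The old $\widehat{\mathcal D}_k$ is the intersection of the new one with the old $\widehat{\mathcal D}_F$. So we may assume that all $\varpi_i$ lie in $X$.

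The monomials $z=q^{j/m}e^\mu\tau_\lambda$ form a group that normalises $\mathcal U_k$. Those with $\Psi z\Psi^{-1}\in z\,\mathcal U_k$ form a subgroup. By (5) and Lemma 3, this subgroup contains $q^{1/m}$, the dominant $\tau_\lambda$, the $\tau_\gamma e^{\varpi_i}$, and the $e^\chi$ with $\chi\in X^W$. These generate all monomials.

Hence $N=\mathrm{id}-\mathrm{Ad}\,\Psi$ preserves $\widehat{\mathcal D}_k$ and strictly lowers weights. So $\mathrm{Ad}\,\Psi^{-1}=\sum_{j\ge0}N^j$ also preserves $\widehat{\mathcal D}_k$. The same argument works for $\Psi_L$, because $L$ has the same monomials. ∎

## 5. Proof of the theorem

Put $U=\Psi_G\Psi_L^{-1}$ and define
$$\rho^G_L(x)=U^{-1}xU\qquad(x\in\mathcal A_G).$$
This is an injective homomorphism into $\widehat{\mathcal D}_F$. We show that its image lies in $\mathcal A_L$.

By Lemma 1(b), the degree $0$ part of $T^G_\gamma\Psi_G=\Psi_G\tau_\gamma$ is
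$$T^L_\gamma(\Psi_G)_0=(\Psi_G)_0\tau_\gamma .$$
By (5) for $L$, the series $\Psi_L$ solves the same equation. Uniqueness gives $(\Psi_G)_0=\Psi_L$.

Thus $U_0=1$, and $U_n=0$ for $n>0$. Also $\Psi_L$ commutes with $\tau_\beta$ by (3), so $T_\beta U=U\tau_\beta$. Since $\beta$ is central in $L$, we have $(T_\beta)_0=T^L_\beta=\tau_\beta$ and $\tau_{\pm\beta}\in\mathcal A_L$. In degree $n<0$ the equation $T_\beta U=U\tau_\beta$ therefore reads
$$(1-q^n)\,U_n=\sum_{n\le j<0}(T_\beta)_j\,U_{n-j}\,\tau_{-\beta}.$$

By Lemma 1(a) and induction, all components of $U$ lie in $F\mathcal A_L$. The same then holds for $U^{-1}=\sum_j(1-U)^j$ and, by Lemma 1(a) again, for $\rho^G_L(x)$.

Only finitely many components of $\rho^G_L(x)$ are nonzero, by Lemma 2 and because $\Psi_L$ is homogeneous of degree $0$. So $\rho^G_L(x)\in F\mathcal A_L$. Corollary 4 and Lemma 1(c) for $L$ give
$$\rho^G_L(x)\in F\mathcal A_L\cap\widehat{\mathcal D}_k=\mathcal A_L .$$

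The identities $\rho^L_M\rho^G_L=\rho^G_M$ and $\rho^G_L(T^G_\lambda)=T^L_\lambda$ follow at once from the definition and (5). To obtain Kato's normalisation, put
$$\kappa^G_L=\iota_L\circ\rho^G_L\circ\iota_G .$$
These are injective $k$-algebra homomorphisms satisfying properties 1 and 2.

For property 3, choose fundamental weights $\varpi_i\in X$ and write $\kappa=\kappa^G_H$. By (5) and Lemma 3,
$$\kappa(T_\lambda)=\tau_\lambda,\qquad\kappa(e^\chi)=e^\chi,\qquad\kappa(x_{\varpi_i})=e^{-\varpi_i}\tau_\gamma.\tag{7}$$
In the notation of [Ka], $T_\lambda=\mathtt t_{-\lambda}$ and $x_{\varpi_i}=\phi_i\mathtt t_{-\gamma}$. So (7) consists of Kato's formulas $\mathtt t_\lambda\mapsto\mathtt t_\lambda$, $e^\chi\mapsto e^\chi$ and $\phi_i\mapsto e^{-\varpi_i}$.

These formulas determine the homomorphism, also after complexification. Let $\mathcal B\subset\mathcal A_G$ be the subalgebra generated by the arguments in (7). Then $\kappa(\mathcal B)$ is spanned by the monomials indexed by a monoid that generates the group $X\oplus Y$. Given $x\in\mathcal A_G$, there is therefore $b\in\mathcal B$ such that $\kappa(b)$ is a monomial and $\kappa(xb)\in\kappa(\mathcal B)$. By injectivity, $xb\in\mathcal B$. Any homomorphism satisfying (7) must then send $x$ to $\kappa(xb)\kappa(b)^{-1}=\kappa(x)$. ∎

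**Example.** For $G=SL_2$ the recursion gives
$$\Psi=1+e^{-\alpha}\,\frac{1-\tau_{-\alpha^\vee}}{1-q^{-1}}+\cdots .$$
By Lemma 2, these two terms suffice to compute
$$\rho^G_H(e^\varpi+e^{-\varpi})=e^\varpi+e^{-\varpi}(1-\tau_{-\alpha^\vee}).$$
Hence $\kappa^G_H(e^\varpi+e^{-\varpi})=e^{-\varpi}+(1-\tau_{-\alpha^\vee})e^\varpi$. This is the $q$-Toda Hamiltonian, and at $q=1$ it agrees with [Ka, Example 5.3].

## 6. The Levi hypothesis is necessary

This section is independent of the proof above. We take $Z=1$, $m=1$ and complex coefficients.

**Proposition.** *Let $G=G_2$, and let $L\cong SO_4$ be its subgroup of type $A_1\times A_1$ containing $H$. There is no injective $\mathbb C$-algebra homomorphism $\varphi:\mathcal A_G\to\mathcal A_L$.*

*Proof.* Suppose $\varphi$ exists. It is unital, because $\mathcal A_L\subset\mathcal D$ is a domain.

A unit of $\mathcal D$ is a single term $f\tau_\lambda$. If it lies in $\mathcal A_L$, then $W_L$-invariance forces $\lambda=0$. Moreover $f\in S$, because $\mathcal H_L$ preserves $S$ and $f=(f\varepsilon_L)(1)$. So the units of $\mathcal A_L$ are the $W_L$-invariant units of $S$. Hence $\varphi(q)=cq^n$ with $c\in\mathbb C^\times$, and $n\ne0$ by injectivity.

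Choose a prime $r\nmid6n$ and a primitive $r$-th root of unity $\zeta$. In standard coordinates $(z_1,z_2)$ on $H$, the roots of $L$ are $z_1^{\pm1}z_2^{\pm1}$. The group $W_L$ is generated by the swap of the coordinates and by simultaneous inversion. At $q=\zeta$, the group $\widetilde W_L$ preserves the finite set
$$\Omega=\{(z_1,z_2):\{z_1^r,z_2^r\}=\{1,-1\}\}.$$
Every root of $L$ has $r$-th power $-1$ on $\Omega$, so no denominator $1-\zeta^je^\alpha$ of $\mathcal A_L$ vanishes there. Thus $\mathcal A_L$ acts on the space $E$ of $W_L$-invariant functions on $\Omega$.

The swap exchanges the two halves of $\Omega$, each of which has $r^2$ points. Inversion preserves each half and fixes exactly one point of it. So $\dim E=(r^2+1)/2$.

Since $G$ is simply connected, $R(H)$ is free of rank $|W|=12$ over $R(G)$, and $H$-equivariant K-theory is obtained from $G$-equivariant K-theory by applying $R(H)\otimes_{R(G)}-$ [CG, §6.1]. So $\mathcal H\varepsilon$ is a free right $\mathcal A_G$-module of rank $12$. Through $\varphi$ we obtain an $\mathcal H$-module $\mathcal H\varepsilon\otimes_{\mathcal A_G}E$ of dimension $6(r^2+1)$, on which $q$ acts by $c\zeta^n$.

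Choose $\lambda$ and $\mu$ with $\langle\lambda,\mu\rangle=1$. Taking determinants in $\tau_\lambda e^\mu=qe^\mu\tau_\lambda$ gives
$$(c\zeta^n)^{6(r^2+1)}=1 .$$
This also holds with $\zeta^2$ in place of $\zeta$. Dividing the two identities gives $r\mid6n(r^2+1)$, a contradiction. ∎
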